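\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\field}{\mathbb{C}}
\newcommand{\Symm}{\mathbb{S}}
\newcommand{\Nic}{\mathcal{B}}
\newcommand{\Dun}{\mathcal{D}}
\newcommand{\Wor}{\mathcal{I}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\BE}{\mathit{BE}}
\newcommand{\botimes}{\mathbin{\underline\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}

\newenvironment{xproposition}{\subsection{Proposition}\itshape}{}
\newenvironment{xlemma}{\subsection{Lemma}\itshape}{}
\newenvironment{xtheorem}{\subsection{Theorem}\itshape}{}
\newenvironment{xquestion}{\subsection{Question}\itshape}{}
\newenvironment{xremark}{\subsection{Remark}}{}

\advance\oddsidemargin by-0.3in
\advance\evensidemargin by-0.3in
\advance\textwidth by 0.6in

\begin{document}

\title[Dunkl subalgebras in covers of Nichols-Woronowicz algebras]
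{Dunkl subalgebras in covers of the Nichols-Woronowicz algebra of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bazlov, the Dunkl elements in the Nichols-Woronowicz algebra
$\Nic_W$ of a finite Coxeter group $W$ generate the coinvariant algebra. We
extend this theorem to all graded braided Hopf algebras between $\Nic_W$ and its
quadratic cover: the relations among the Dunkl elements are always generated by
part of a system of basic invariants. In types $B_n$, $F_4$ and $I_2(2n)$, the
Woronowicz relations of degree at most $d$ kill exactly the basic invariants of
degree at most $d$. We disprove the Kirillov-Maeno conjecture that the Dunkl
elements of the bracket algebra generate the coinvariant algebra. It fails for
every irreducible group of rank at least three which is not simply laced.
\end{abstract}
\subjclass[2020]{Primary 16T05, secondary 20F55, 14M15}
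\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{FK}, Fomin and Kirillov found the cohomology ring of the flag manifold
inside a noncommutative quadratic algebra $\mathcal{E}_n$, as the subalgebra
generated by the so-called Dunkl elements. Their construction has two
generalisations to a finite Coxeter group $W$, where the role of the cohomology
ring passes to the coinvariant algebra $S_W$.

The first is the bracket algebra $\BE(W,S)$ of Kirillov and Maeno \cite{KM},
given by explicit relations attached to the root subsystems of rank two. They
conjectured that its Dunkl elements always generate $S_W$, and stated this as a
theorem for the classical and the dihedral groups. The second is the
Nichols-Woronowicz algebra $\Nic_W$, for which Bazlov \cite{B} proved the
corresponding statement for all $W$. His theorem has since been carried over to
quantum cohomology \cite{KMq}, $K$-theory \cite{KMk,LM}, equivariant cohomology
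\cite{KMe} and complex reflection groups \cite{KMc}.

Bazlov's proof rests on the fact that an element of $\Nic_W$ killed by all braided
derivatives is a constant. This property is lost when Woronowicz relations are
dropped, and these relations are not known explicitly. For the symmetric group
$\Symm_n$ it was long expected that they all follow from the quadratic ones.
However, Zhang \cite{Z} has recently shown that
$\mathcal{E}_n\ne\Nic_{\Symm_n}$ for $n\ge 6$. In this range $\mathcal{E}_n$ is
also infinite-dimensional \cite{AAHLRV,Z}. One is thus led to ask which
relations are responsible for Bazlov's theorem, and what the Dunkl elements
generate without them.

In the present paper we study this question for an arbitrary graded braided Hopf
algebra $H$ lying between $\Nic_W$ and the algebra defined by the quadratic
Woronowicz relations. We call such $H$ a cover of $\Nic_W$. The principal examples
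are the truncations $\Nic_W^{(d)}$, defined by the Woronowicz relations of degree
at most $d$. Our tool is a coaction of $H$ on the polynomial ring, which turns
every linear functional on $H$ into an operator on polynomials. It is built from
the extended Dunkl elements used in \cite{KMe}.

The paper is organised as follows. Section~\ref{s:inv} recalls the invariant
theory of $W$, Section~\ref{s:covers} introduces the covers, and
Section~\ref{s:coaction} the coaction.

In Section~\ref{s:main} we prove our first main result, Theorem~\ref{main}: in any
cover, the ideal of relations among the Dunkl elements is generated by part of a
system of basic invariants of $W$. The whole system occurs if and only if the
Dunkl elements are nilpotent. This is so whenever $H$ has no primitive elements of
trivial $W$-degree in the even degrees from $4$ to the highest degree of a basic
invariant. Bazlov's theorem is the case $H=\Nic_W$.

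Section~\ref{s:trunc} shows that this range of degrees cannot be shortened. By
Theorem~\ref{trunc}, in types $B_n$, $F_4$ and $I_2(2n)$ the basic invariants
which vanish in $\Nic_W^{(d)}$ are exactly those of degree at most $d$. In
particular, no bound on the degree of the relations suffices for all $W$. The
proof uses a Lie algebra generated by divided squares of the generators. For
braidings of diagonal type, Lie algebras of divided powers were studied by
Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR}, following Lusztig's
quantum Frobenius map.

Section~\ref{s:quad} treats the quadratic algebra $\Nic_W^{(2)}$. If $W$ is
irreducible and not simply laced, the quadratic invariant turns out to be the only
relation among the Dunkl elements. In types $A$ and $D$ we obtain a short proof of
the theorems of \cite{FK} and \cite{KM}.

In the last section we disprove the Kirillov-Maeno conjecture in types $B_n$
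($n\ge 3$), $F_4$, $H_3$ and $H_4$. For $B_n$ this contradicts
\cite[Theorem 5.1]{KM}; see Remark~\ref{conflict}. We do not settle the
conjecture in types $E_6$, $E_7$, $E_8$. There we prove that the invariants of
degree less than $12$ vanish, which leaves a single invariant undecided for $E_6$.

\section{The invariants of $W$}
\label{s:inv}

\subsection{Roots}
Let $W$ be a finite Coxeter group of rank $r$, and let $\h$ be its complexified
reflection representation, with invariant form $(\cdot,\cdot)$. The root system
$R=R^+\sqcup -R^+$ consists of unit vectors, and $s_\alpha x=x-2(x,\alpha)\alpha$.
We regard $S(\h)$ as the algebra of polynomial functions on $\h$. We write
$q\in S^2(\h)$ for the quadratic form, $\epsilon$ for the constant term, and
$\nabla_x$ for the derivation of $S(\h)$ such that $\nabla_x y=(x,y)$ for
$x,y\in\h$.

If a subspace $\kk\subseteq\h$ is spanned by roots, $W_\kk$ denotes the Coxeter
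group with root system $R\cap\kk$. A plane is of type $I_2(m)$ if it contains
exactly $2m$ roots. The group $W$ is simply laced if there are no such planes with
$m\ge4$.

\subsection{Basic invariants}
By Chevalley's theorem \cite{C}, $S(\h)^W$ is a polynomial algebra, and $S(\h)$ is
a free module of rank $|W|$ over it. A system of basic invariants is a set
$f_1,\dots,f_r$ of free homogeneous generators of $S(\h)^W$. Their degrees
$d_1\le\dots\le d_r$ depend only on $W$; one has $d_r=r+1$ in type $A_r$ and
$d_r=2r-2$ in type $D_r$. The basic invariants generate the ideal $I_W$, and
$S_W=S(\h)/I_W$.

\subsection{Divided differences}
\label{dd}
Put $\partial_\alpha f=(f-s_\alpha f)/\alpha$. These operators are linear over
$S(\h)^W$. We need two standard facts.

(1) If $f\notin I_W$, then
$\epsilon(\partial_{\beta_1}\cdots\partial_{\beta_n}f)\ne0$ for some roots
$\beta_1,\dots,\beta_n$, $n\ge 0$.

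(2) An ideal of $S(\h)$ stable under all $\partial_\alpha$ is generated by
invariants.

Indeed, by \cite[Chapter IV]{H} there are products $\partial_w$ of divided
differences, and a homogeneous basis $\{X_w\}_{w\in W}$ of $S(\h)$ over
$S(\h)^W$, such that $\partial_vX_w=\delta_{v,w}$ whenever $\ell(v)\ge\ell(w)$.
Both facts follow by extracting the coefficients of $f=\sum a_wX_w$ in order of
decreasing length. They apply equally to any reflection subgroup $W'\subseteq W$,
where $I_{W'}$ means the ideal of $S(\h)$ generated by the $W'$-invariants without
constant term.

\subsection{Dihedral coordinates}
\label{dihedral}
In a plane $\Pi$ of type $I_2(m)$, choose a real orthonormal basis $u_1,u_2$ such
that $u_1$ is a root. Put $z=u_1+\sqrt{-1}\,u_2$ and $\bar z=u_1-\sqrt{-1}\,u_2$.
Then
\begin{equation*}
 S(\h)^{W_\Pi}=S(\Pi^\perp)[z\bar z,f_\Pi],\qquad f_\Pi=z^m+(-\bar z)^m .
\end{equation*}
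The symbol $\partial/\partial f_\Pi$ refers to this presentation.

\section{The Nichols-Woronowicz algebra $\Nic_W$ and its covers}
\label{s:covers}

The facts recalled in \ref{free} and \ref{nichols} can be found in \cite{B,MS}.

\subsection{The free braided Hopf algebra}
\label{free}
The space $V$ is spanned by symbols $[\alpha]$, $\alpha\in R$, with
$[-\alpha]=-[\alpha]$. It is a Yetter-Drinfeld module over $W$: one puts
$w[\alpha]=[w\alpha]$ and gives $[\alpha]$ the $W$-degree $s_\alpha$. The braiding
is $\Psi([\alpha]\otimes[\beta])=[s_\alpha\beta]\otimes[\alpha]$. We call the
$[\alpha]$ letters, and their products in the tensor algebra $T=T(V)$ words.

If $W$ acts on an algebra $A$, and $B$ is a $W$-graded algebra, then $A\botimes B$
is the space $A\otimes B$ with the product
\begin{equation*}
 (a\otimes b)(a'\otimes b')=a\,w(a')\otimes bb',\qquad
 b\text{ of $W$-degree }w .
\end{equation*}
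The coproduct $\Delta\colon T\to T\botimes T$ is the algebra map for which the
letters are primitive. Thus, the coproduct of a word is a sum over all ways to
pick some of its letters. The picked letters form the second tensor factor. The
others form the first factor, each twisted by the $W$-degree of the product of the
picked letters to its left.

\subsection{The Nichols-Woronowicz algebra}
\label{nichols}
The component $V^{\otimes k}\to V\otimes\dots\otimes V$ of the iterated coproduct
is the braided symmetriser. Let $\Wor^k$ be its kernel, the space of Woronowicz
relations of degree $k$. For example, $\Wor^2=\ker(1+\Psi)$, which contains all
$[\alpha]^2$, and
\begin{equation*}
 \Wor^3=\ker(1+\Psi_{12}+\Psi_{23}+\Psi_{12}\Psi_{23}+\Psi_{23}\Psi_{12}
 +\Psi_{23}\Psi_{12}\Psi_{23}).
\end{equation*}
Then $\Wor=\bigoplus\Wor^k$ is a Hopf ideal, and $\Nic_W=T/\Wor$ has no non-zero
primitive elements of degree greater than one.

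\subsection{Covers}
A cover of $\Nic_W$ is a quotient $H=T/\mathcal{J}$, where $\mathcal{J}$ is a
graded Hopf ideal and a Yetter-Drinfeld submodule, and
$\Wor^2\subseteq\mathcal{J}\subseteq\Wor$. For $d\ge2$, the ideal generated by
$\Wor^2,\dots,\Wor^d$ defines a cover $\Nic_W^{(d)}$, which agrees with $\Nic_W$
in degrees up to $d$.

We also need the algebra $\widetilde\Nic$, defined by those $W$-homogeneous
elements of $\Wor^2$ whose $W$-degree is non-trivial. These elements are
primitive, so $\widetilde\Nic$ is a braided Hopf algebra. It maps onto every
cover, but the squares $[\alpha]^2$ are non-zero in it.

\subsection{Functionals}
The graded dual $T^\vee$ is an associative algebra under the convolution
$\phi*\psi=(\phi\otimes\psi)\Delta$. The graded duals of the covers and of
$\widetilde\Nic$ are subalgebras:
\begin{equation*}
 \Nic_W^\vee\subseteq H^\vee\subseteq\widetilde\Nic^\vee\subseteq T^\vee .
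\end{equation*}
Let $\xi_\alpha\in V^*$ take the value $\pm1$ on $[\pm\alpha]$ and vanish on the
other letters. By the definition of $\Wor$, the subalgebra $\Nic_W^\vee$ is
generated by the $\xi_\alpha$.

\section{The coaction on polynomials}
\label{s:coaction}

\subsection{Dunkl elements}
For $x\in\h$ put
\begin{equation*}
 \mu(x)=\sum_{\alpha\in R}(x,\alpha)[\alpha].
\end{equation*}
It is shown in \cite{B} that the commutator of $\mu(x)$ and $\mu(y)$ in $T$ lies
in $\Wor^2$. It contains no words $[\alpha]^2$, so it vanishes already in
$\widetilde\Nic$. Hence $\mu$ extends to a $W$-equivariant algebra map
$\mu\colon S(\h)\to H$, where $H$ is $\widetilde\Nic$ or any cover. We denote its
kernel by $K(H)$, and call its image $\Dun(H)$ the Dunkl subalgebra.

\subsection{The coaction}
Consider the elements
\begin{equation*}
 \rho(x)=x\otimes1+1\otimes\mu(x)\in S(\h)\botimes H,\qquad x\in\h,
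\end{equation*}
cf.\ \cite{KMe}. They commute, since
\begin{equation*}
 [\rho(x),\rho(y)]=\sum_{\alpha\in R}
 \bigl((x,\alpha)(s_\alpha y-y)-(y,\alpha)(s_\alpha x-x)\bigr)\otimes[\alpha]=0 .
\end{equation*}
We obtain a $W$-equivariant algebra map $\rho\colon S(\h)\to S(\h)\botimes H$.
Write $\rho_k(f)$ for the component of $\rho(f)$ in $S(\h)\otimes H^k$, so that
$\rho_0(f)=f\otimes 1$. For $\phi\in\widetilde\Nic^\vee$ define
\begin{equation*}
 L_\phi=(\id\otimes\phi)\rho\colon S(\h)\to S(\h).
\end{equation*}
If $\phi\in H^\vee$, this operator may be computed in $H$.

\begin{xlemma}
\label{L}
$(i)$ $L_{\phi*\psi}=L_\phi L_\psi$, $\ L_{\xi_\alpha}=\partial_\alpha$, and
$\epsilon(L_\phi f)=\phi(\mu(f))$.

$(ii)$ For a cover $H$, the ideal $K(H)$ is stable under $L_\phi$ for all
$\phi\in H^\vee$. In particular, it is generated by invariants.
\end{xlemma}
\begin{proof}
The identities
\begin{equation*}
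 (\rho\otimes\id)\rho=(\id\otimes\Delta)\rho,\qquad
 (\epsilon\otimes\id)\rho=\mu,\qquad
 (\mu\otimes\id)\rho=\Delta\mu
\end{equation*}
are between algebra maps which agree on $\h$. The first two give the first and the
third formulas in $(i)$. The operators $L_{\xi_\alpha}$ and $\partial_\alpha$ both
send $x\in\h$ to $2(x,\alpha)$ and obey the rule
$L(fg)=fL(g)+L(f)s_\alpha(g)$, so they are equal. The last identity gives
$\rho(K(H))\subseteq K(H)\otimes H$, and $(ii)$ follows by \ref{dd}(2).
\end{proof}

\begin{xlemma}
\label{first}
Let $H$ be a cover. Suppose that $\rho_k$ is non-zero on $S(\h)^W$ for some
$k\ge1$, and take the least such $k$. Then the restriction of $\rho_k$ to
$S(\h)^W$ is a derivation, and its values lie in $S(\h)\otimes P$, where
$P\subseteq H^k$ is the space of primitive elements of trivial $W$-degree.
Moreover, $k$ is even and $4\le k\le d_r$.
\end{xlemma}
\begin{proof}
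Since $S(\h)^W$ is central in $S(\h)\botimes H$, minimality of $k$ shows that
$\rho_k$ is a derivation on it. It is therefore non-zero on a basic invariant,
whence $k\le d_r$.

Let $f$ be invariant. For $0<i<k$, the component of $(\id\otimes\Delta)\rho(f)$ in
$S(\h)\otimes H^i\otimes H^{k-i}$ equals $(\rho_i\otimes\id)\rho_{k-i}(f)=0$. This
gives primitivity. Next, $\rho_{k-1}(f)$ is central, being either $0$ or
$f\otimes 1$. The degree $k$ part of $[\rho(f),\rho(x)]=0$ thus says that
$\rho_k(f)$ commutes with $x\otimes1$. Its component of $W$-degree $w$ is then
killed by $wx-x$ for all $x\in\h$, and so vanishes unless $w=1$. A product of an
odd number of reflections is not $1$, so $k$ is even. Finally, $k\ne2$ because $H$
agrees with $\Nic_W$ up to degree $2$.
\end{proof}

\subsection{Restriction to a subspace}
\label{restrict}
The support of a word is the subspace of $\h$ spanned by its roots. The braiding
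preserves supports, so $\Nic_W^{(2)}$ is a direct sum of components indexed by
supports. If $\kk$ is spanned by roots, setting $[\alpha]=0$ for $\alpha\notin\kk$
defines an algebra map $p\colon\Nic_W^{(2)}\to\Nic_{W_\kk}^{(2)}$, injective on
the component with support $\kk$. Denoting the coaction for $W_\kk$ by
$\rho^\kk$, one checks on generators that
\begin{equation*}
 (\id\otimes p)\rho(fg)=\rho^\kk(f)\,(g\otimes1),\qquad
 f\in S(\kk),\ g\in S(\kk^\perp).
\end{equation*}
We regard a functional $\phi$ on $\Nic_{W_\kk}^{(2)}$ as a functional on
$\Nic_W^{(2)}$ via $p$. The operator $L_\phi$ is then extended from $S(\kk)$ to
$S(\h)$ linearly over $S(\kk^\perp)$.

\section{The Dunkl subalgebra of a cover}
\label{s:main}

The goal of this section is the following

\begin{xtheorem}
\label{main}
Let $W$ be a finite Coxeter group, and let $H$ be a cover of $\Nic_W$.

$(i)$ There are a system $f_1,\dots,f_r$ of basic invariants and a subset
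$J\subseteq\{1,\dots,r\}$ such that $K(H)$ is generated by the $f_j$, $j\in J$.
Thus $\Dun(H)$ is free of rank $|W|$ over a polynomial algebra in $r-|J|$
variables.

$(ii)$ $\Dun(H)=S_W$ if and only if all $\mu(x)$, $x\in\h$, are nilpotent.

$(iii)$ Suppose that $H$ has no non-zero primitive elements of trivial $W$-degree
in the even degrees $k$ with $4\le k\le d$. Then all invariants of degrees
$1,\dots,d$ lie in $K(H)$. If $d\ge d_r$, then $\Dun(H)=S_W$.
\end{xtheorem}

The hypothesis of $(iii)$ holds for $\Nic_W^{(d)}$, and for $\Nic_W$ with any $d$.
Part $(i)$ depends on a criterion for an algebra to be polynomial. The second half
of its proof is the classical argument for the Hopf-Leray theorem, cf.\ \cite{MM}.

\begin{xlemma}
\label{poly}
Let $A=\field\oplus A_+$ be a finitely generated commutative graded algebra.
Suppose given a family of homogeneous linear operators $\delta$ of negative degree
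on $A$, each with a positive integer weight $|\delta|$, such that:

$(a)$ for each $\delta$ there is an identity
\begin{equation*}
 \delta(ab)=\delta(a)b+a\delta(b)+\sum c\,\delta'(a)\delta''(b)\qquad(a,b\in A),
\end{equation*}
where the sum is finite, $c\in A$, and $\delta',\delta''$ are members of the
family with $|\delta'|+|\delta''|=|\delta|$;

$(b)$ no non-zero element of $A_+$ is killed by all $\delta$.

Then $A$ is a polynomial algebra on homogeneous generators.
\end{xlemma}
\begin{proof}
We first make the coefficients $c$ constant. Put $F^m=A$ for $m\le0$, and
\begin{equation*}
 F^m=\{a\in A_+\mid \delta(a)\in F^{m-|\delta|}\text{ for all }\delta\}
 \qquad\text{for }m\ge1 .
\end{equation*}
These graded subspaces decrease, and $F^1=A_+$. Their intersection is zero, since
an element of lowest degree in it is killed by all $\delta$. Induction on $m$,
using $(a)$, shows that $F^iF^j\subseteq F^m$ whenever $i+j\ge m$.

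Let $G=\bigoplus_{m\ge0}F^m/F^{m+1}$. This algebra is bigraded, by $m$ and by the
degree inherited from $A$. Each $\delta$ induces an operator on $G$ which lowers
$m$ by $|\delta|$. The induced operators satisfy $(a)$ with every $c$ replaced by
its constant term. By the definition of $F^{m+1}$, a bihomogeneous element of $G$
killed by all of them is a constant.

Choose a minimal set $x_1,x_2,\dots$ of bihomogeneous generators of $G$, in order
of non-decreasing degree. Fix $j$, put $x=x_j$, and let $G'$ be generated by
$x_1,\dots,x_{j-1}$. Then $\delta(G')\subseteq G'$ and $\delta(x)\in G'$. Suppose
that there is a bihomogeneous relation
\begin{equation*}
 a_nx^n+a_{n-1}x^{n-1}+\dots+a_0=0,\qquad a_i\in G',\quad a_n\ne0 .
\end{equation*}
Take one with $n$ minimal, and then with $\deg a_n$ minimal. Applying $\delta$
gives a relation in which $x^n$ has coefficient $\delta(a_n)$. So $\delta(a_n)=0$
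for all $\delta$, and we may assume $a_n=1$. The coefficient of $x^{n-1}$ in the
new relation is now $\delta(nx+a_{n-1})$, and it must vanish too. Hence
$nx+a_{n-1}=0$, contrary to the minimality of the generating set.

Thus the $x_j$ are algebraically independent. As the filtration is finite in each
degree, their homogeneous lifts generate $A$ freely.
\end{proof}

\subsection{Proof of the Theorem}
$(i)$ Let $\mathfrak{p}=K(H)\cap S(\h)^W$. It generates $K(H)$ by Lemma~\ref{L}.
Choose homogeneous bases $\{X_w\}$ of $S(\h)$ over $S(\h)^W$ and $\{b_i\}$ of
$H_+$ over $\field$. Denote the tensors $X_w\otimes b_i$ by $E_\lambda$, and write
\begin{equation*}
 \rho(f)=f\otimes1+\sum_\lambda\delta_\lambda(f)E_\lambda,
 \qquad f,\ \delta_\lambda(f)\in S(\h)^W .
\end{equation*}
The operator $\delta_\lambda$ has negative degree; give it the weight $\deg b_i$.
It preserves $\mathfrak{p}$, because
$\rho(\mathfrak{p})\subseteq\mathfrak{p}S(\h)\otimes H$.

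We apply Lemma~\ref{poly} to $A=S(\h)^W/\mathfrak{p}$. Since invariants are
central in $S(\h)\botimes H$, condition $(a)$ follows from
$\rho(fg)=\rho(f)\rho(g)$ on expanding the products $E_{\lambda'}E_{\lambda''}$ in
the $E_\lambda$. If $f$ has no constant term and all $\delta_\lambda(f)$ lie in
$\mathfrak{p}$, then $\mu(f)=(\epsilon\otimes\id)\rho(f)=0$, which is condition
$(b)$. So $A$ is a polynomial algebra.

Homogeneous lifts of the free generators of $A$ extend to a system of basic
invariants. After subtracting polynomials in the lifts, the remaining members of
the system lie in $\mathfrak{p}$, and then they generate $\mathfrak{p}$.

$(ii)$ The commuting generators $\mu(x)$ are nilpotent exactly when $\Dun(H)$ is
finite-dimensional. By $(i)$ this means $|J|=r$.

$(iii)$ By Lemma~\ref{first}, $\rho_1,\dots,\rho_d$ vanish on invariants. It
remains to note that $\rho_k(f)=1\otimes\mu(f)$ for $f$ of degree $k$. \qed

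\begin{xremark}
\label{scaling}
Bazlov considers, more generally, the elements
$\sum_\alpha c_\alpha(x,\alpha)[\alpha]$, where $c_\alpha$ is a $W$-invariant
function on $R$. Theorem~\ref{main} applies to them as well. If no $c_\alpha$
vanishes, use the automorphism $[\alpha]\mapsto c_\alpha[\alpha]$ of $T$, which
permutes the covers and preserves each $\Nic_W^{(d)}$. Otherwise, first pass to
the root system $\{\alpha\mid c_\alpha\ne0\}$ and to the subalgebra of $H$
generated by its letters.
\end{xremark}

\section{The truncations $\Nic_W^{(d)}$}
\label{s:trunc}

We now compute the Dunkl subalgebra of every truncation, for the irreducible
groups with two orbits of roots.

\begin{xtheorem}
\label{trunc}
Let $W$ be of type $B_n$, $F_4$ or $I_2(2n)$, $n\ge2$. For every $d\ge2$,
\begin{equation*}
 \Dun(\Nic_W^{(d)})=S(\h)/(f_j\mid d_j\le d).
\end{equation*}
In particular, $\Dun(\Nic_W^{(d)})=S_W$ if and only if $d\ge d_r$.
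\end{xtheorem}

For the proof we construct functionals of degree $d_j$ which vanish on all
consequences of the Woronowicz relations of lower degree, but not on $\mu(f_j)$.

\subsection{Divided squares}
Let $C$ be a $W$-orbit in $R$. Define a functional $\eta_C$ of degree $2$ by
$\eta_C([\alpha]^2)=1$ for $\alpha\in C\cap R^+$, and by $\eta_C=0$ on all other
words in positive roots. It is $W$-invariant and belongs to
$\widetilde\Nic^\vee$. Let $\g\subseteq\widetilde\Nic^\vee$ be the Lie algebra
generated by the $\eta_C$ under $[\phi,\psi]=\phi*\psi-\psi*\phi$.

\begin{xlemma}
\label{normalise}
$[\g,\Nic_W^\vee]\subseteq\Nic_W^\vee$.
\end{xlemma}
\begin{proof}
It is enough to show that $[\eta,\xi]$ vanishes on $\Wor^3$, where $\eta=\eta_C$
and $\xi\in V^*$. Let the generators $c_1,c_2$ of the braid group $\mathbb{B}_3$
act on $V^{\otimes3}$ as $-\Psi_{12}$, $-\Psi_{23}$. These are signed permutation
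matrices, so the action factors through a finite group. Put
$\omega=\eta\otimes\xi$ and $\omega'=\xi\otimes\eta$. Since $\eta$ is invariant
and supported on squares,
\begin{equation*}
 \omega c_1=\omega,\qquad \omega c_2c_1=\omega',\qquad \omega'c_1c_2=\omega .
\end{equation*}
In particular, $\omega c_2c_1^2=\omega'c_1=\omega c_2^{-1}$. Therefore
\begin{equation*}
 [\eta,\xi]=\omega(1-c_2+c_2c_1)-\omega'(1-c_1+c_1c_2)=-\omega(c_2-c_2^{-1}).
\end{equation*}

Let $t\in\Wor^3$. There is a cocycle $\chi\colon\mathbb{B}_3\to V^{\otimes3}$,
$\chi(gg')=\chi(g)+g\chi(g')$, such that
\begin{equation*}
 \chi(c_1)=0,\qquad \chi(c_2)=(c_2-1)t .
\end{equation*}
Indeed, the braid relation requires $c_1(c_2-1)t=(1+c_2c_1)(c_2-1)t$, and this is
the equation of $\Wor^3$ in \ref{nichols}. The central element
$\tau=c_1^2c_2c_1^2c_2$ of $\mathbb{B}_3$ satisfies $\omega\tau=\omega$ and
\begin{equation*}
 \chi(\tau)=(c_1^2+c_1^2c_2c_1^2)(c_2-1)t,\qquad\text{so that}\qquad
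 \omega\chi(\tau)=\omega(c_2-c_2^{-1})t .
\end{equation*}
From $\chi(g\tau)=\chi(\tau g)$ we get $(g-1)\chi(\tau)=(\tau-1)\chi(g)$. Hence
$\omega g\chi(\tau)=\omega\chi(\tau)$ for all $g$. We may thus replace $\omega$ in
$\omega\chi(\tau)$ by the average $\bar\omega$ of its finite orbit. But
$\bar\omega$ is $\mathbb{B}_3$-invariant, so $\bar\omega\chi(\tau)=0$.
\end{proof}

\begin{xproposition}
\label{descends}
If $\phi\in\g$ is homogeneous of degree $k>d$, then $\phi$ is a functional on
$\Nic_W^{(d)}$.
\end{xproposition}
\begin{proof}
For a letter $v=[\alpha]$ put ${}_v\phi(t)=\phi(vt)$ and $\phi_v(t)=\phi(tv)$.
Writing $\Delta t=t_{(1)}\otimes t_{(2)}$, with $t_{(2)}$ of $W$-degree $w$, we have
\begin{equation*}
 \Delta(vt)=vt_{(1)}\otimes t_{(2)}+s_\alpha(t_{(1)})\otimes vt_{(2)},\qquad
 \Delta(tv)=t_{(1)}w(v)\otimes t_{(2)}+t_{(1)}\otimes t_{(2)}v .
\end{equation*}
Elements of $\g$ are $W$-invariant and vanish in non-trivial $W$-degrees. So the
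twists may be ignored, and for $\phi,\psi\in\g$
\begin{equation*}
 {}_v[\phi,\psi]=[{}_v\phi,\psi]+[\phi,{}_v\psi],\qquad
 [\phi,\psi]_v=[\phi_v,\psi]+[\phi,\psi_v].
\end{equation*}
The functionals ${}_v\eta_C$ and $(\eta_C)_v$ have degree one. By
Lemma~\ref{normalise} and induction, ${}_v\phi$ and $\phi_v$ lie in $\Nic_W^\vee$
for every $\phi\in\g$. In other words, $\phi$ vanishes on $V\Wor+\Wor V$. This
space contains the degree $k$ part of the ideal generated by
$\Wor^2,\dots,\Wor^d$.
\end{proof}

\begin{xlemma}
\label{fields}
The operator $L_{\eta_C}$ acts on $S(\h)^W$ as the derivation
$\displaystyle 2\sum_{\alpha\in C\cap R^+}\alpha^{-1}\nabla_\alpha$.
\end{xlemma}
\begin{proof}
To find the coefficient of $[\alpha]^2$ in $\rho(f)$, set all other letters equal
to zero. Then $\rho(x)=x\otimes1$ for $x\perp\alpha$, while
$\rho(\alpha)=\alpha\otimes1+2\otimes[\alpha]$ and
$\rho(\alpha^2)=\alpha^2\otimes1+4\otimes[\alpha]^2$. An invariant $f$ is a
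polynomial in $\alpha^2$ over $S(\alpha^\perp)$. The coefficient is therefore
$4\,\partial f/\partial(\alpha^2)=2\alpha^{-1}\nabla_\alpha f$.
\end{proof}

Thus $\g$ acts on $S(\h)^W$ by derivations.

\begin{xlemma}
\label{transitive}
Let $W$ be as in Theorem~\ref{trunc}. For each $j$ there is $\phi\in\g$ of degree
$d_j$ such that $L_\phi f_j\ne0$.
\end{xlemma}
\begin{proof}
The degrees $d_j$ are distinct, and a derivation of degree $-d_j$ kills the
invariants of lower degree. So the statement does not depend on the choice of
basic invariants.

\emph{Type $B_n$.} Let $x_i$ be the standard orthonormal basis and $y_i=x_i^2$.
The elementary symmetric functions $e_k=e_k(y)$ are basic invariants. Up to
non-zero factors, the two derivations of Lemma~\ref{fields} are
\begin{equation*}
 X=\sum_{i<j}\frac{y_i\,\partial/\partial y_i-y_j\,\partial/\partial y_j}{y_i-y_j},
 \qquad Y=\sum_i\frac{\partial}{\partial y_i}.
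\end{equation*}
One has $Xe_k=\binom{n-k+1}{2}e_{k-1}$ and $Ye_k=(n-k+1)e_{k-1}$. For
$E(t)=\sum_k e_kt^{n-k}$ this reads $XE=\frac12tE''$ and $YE=E'$. Since
$[t(d/dt)^2,(d/dt)^k]=-k(d/dt)^{k+1}$, the derivation
$(\operatorname{ad}X)^{k-1}Y$ sends $E$ to a non-zero multiple of $E^{(k)}$.
Comparing the coefficients of $t^{n-k}$, we see that it sends $e_k$ to a non-zero
constant.

\emph{Type $F_4$.} Keep this notation, with $n=4$. The long roots form a system
of type $D_4$. The quotient $W/W(D_4)\cong\Symm_3$ permutes the three orthogonal
frames of short roots, one of which is $\{\pm x_i\}$. It acts on
\begin{equation*}
 u=e_1^2-4e_2,\qquad v=8\sqrt3\,x_1x_2x_3x_4
\end{equation*}
as the group generated by $v\mapsto-v$ and the rotation through $2\pi/3$. Basic
invariants of degrees $2,6,8,12$ are
\begin{equation*}
 q=e_1,\qquad p=e_3+\tfrac1{24}qu-\tfrac1{72}q^3,\qquad a=u^2+v^2,\qquad
 b=u^3-3uv^2 .
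\end{equation*}
The formulas for $Xe_k$ and $Ye_k$ give $Xq=6$, $Xp=Xa=Xb=0$, $Yq=4$, and
\begin{equation*}
 Yp=\tfrac16q^2-\tfrac13u,\qquad Ya=192p+\tfrac83q^3-16qu,\qquad
 Yb=12qa-(576p+8q^3)u .
\end{equation*}
The derivation attached to the short roots is proportional to the average
$\bar Y$ of $Y$ over $\Symm_3$, and averaging removes the terms containing $u$.
Write $D_q,D_p,D_a,D_b$ for the partial derivatives. The image of $\g$ contains
$D_q$ and
\begin{equation*}
 \bar Y=4D_q+\tfrac16q^2D_p+(192p+\tfrac83q^3)D_a+12qaD_b .
\end{equation*}
It therefore contains
\begin{align*}
 Z_4&=[D_q,\bar Y]=\tfrac13qD_p+8q^2D_a+12aD_b, &
 Z_6&=[D_q,Z_4]=\tfrac13D_p+16qD_a,\\
 Z_8&=[D_q,Z_6]=16D_a, & Z_{12}&=[Z_8,Z_4]=192D_b .
\end{align*}
The derivations $D_q,Z_6,Z_8,Z_{12}$ are as required.

\emph{Type $I_2(2n)$.} In the coordinates \ref{dihedral}, $q=z\bar z$ and
$f=z^{2n}+\bar z^{2n}$ are basic invariants. The products of the positive roots in
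the two orbits are proportional to $z^n\pm\bar z^n$. The derivations of
Lemma~\ref{fields} are multiples of the gradients of $\log(z^n\pm\bar z^n)$, that
is, of $D_q\pm2nq^{n-1}D_f$. They span $D_q$ and $q^{n-1}D_f$, and so generate
$D_f$.
\end{proof}

\subsection{Proof of Theorem~\ref{trunc}}
By Theorem~\ref{main}, $K(\Nic_W^{(d)})$ is generated by part of a system of basic
invariants, including those of degree at most $d$. Let $d_j>d$, and take $\phi$ as
in Lemma~\ref{transitive}. By Proposition~\ref{descends}, $\phi$ is a functional
on $\Nic_W^{(d)}$, and $\phi(\mu(f_j))=L_\phi f_j\ne0$. Hence
$f_j\notin K(\Nic_W^{(d)})$. \qed

\section{The quadratic algebra $\Nic_W^{(2)}$}
\label{s:quad}

\begin{xtheorem}
\label{quad}
Let $W$ be irreducible.

$(i)$ If $W$ is not simply laced, then $\Dun(\Nic_W^{(2)})=S(\h)/(q)$.

$(ii)$ If $W$ is of type $A$ or $D$, then $\Dun(\Nic_W^{(2)})=S_W$.

$(iii)$ If $W$ is of type $E$, all invariants of degrees $1,\dots,11$ lie in
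$K(\Nic_W^{(2)})$.
\end{xtheorem}

Part $(ii)$ is due to \cite{FK} and \cite{KM}; we include it because it comes out
of the proof of $(iii)$. For $(i)$ we first have to deal with the odd dihedral
groups, which have only one orbit of roots.

\subsection{A functional of degree four}
\label{phi}
Let $W$ be of type $I_2(m)$ with $m\ge5$ odd, and put $\zeta=e^{2\pi\sqrt{-1}/m}$.
For $i\in\mathbb{Z}/m$, let $\gamma_i$ be the root at the angle $2\pi i/m$ from
$u_1$, and write $a_i=[\gamma_i]$. Then
\begin{equation*}
 (z,\gamma_i)=\zeta^i,\qquad s_{\gamma_i}z=-\zeta^{2i}\bar z,\qquad
 -\Psi(a_i\otimes a_{i+j})=a_{i-j}\otimes a_i .
\end{equation*}
Hence $\Wor^2$ is spanned by the sums $\sum_ia_ia_{i+j}$, where $j$ is fixed and
$i$ runs over a coset of the subgroup generated by $j$.

Let $\lambda(\pm1)=\pm1$, and let $\lambda$ vanish elsewhere on $\mathbb{Z}/m$. By
the Vandermonde determinant, there is a function $\kappa$ supported on
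$\{\pm1,\pm2\}$ with
\begin{equation*}
 \sum_k\kappa(k)=0,\qquad\sum_k\kappa(k)\zeta^{2k}=1,\qquad
 \sum_k\kappa(k)\zeta^{4k}=0 .
\end{equation*}
Define a functional $\varphi$ by
\begin{equation*}
 \varphi(a_i\,a_{i+j}\,a_{i+j+k}\,a_{i+k})=\zeta^{-4i}\lambda(j)\kappa(k),
\end{equation*}
and by $\varphi=0$ on all other words in the $a_i$.

\begin{xlemma}
\label{odd}
$\varphi$ is a functional on $\Nic_W^{(2)}$. On invariants,
$L_\varphi=g\,\partial/\partial f$, where $f=z^m-\bar z^m$, and $g$ is a form of
degree $m-4$ in which $z^{m-4}$ has a non-zero coefficient. If $m=5$, then $g$ is a
multiple of $z$.
\end{xlemma}
\begin{proof}
Insert one of the sums spanning $\Wor^2$ in two adjacent places of a word of
length four. If the difference of indices in this sum is not a unit modulo $m$,
then $\varphi$ kills every term. Otherwise the sum shifts both indices by all
$s\in\mathbb{Z}/m$. According to the places chosen, this changes $(i,j,k)$ into
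$(i+s,j,k-s)$, $(i,j+s,k)$ or $(i,j,k+s)$. The resulting values of $\varphi$ are
multiples of $\sum\kappa(k)\zeta^{4k}$, $\sum\lambda(j)$ and $\sum\kappa(k)$
respectively, so they vanish.

By Lemma~\ref{first}, $L_\varphi$ is a derivation on invariants. It kills
$z\bar z$ for reasons of degree, so it remains to compute $g=L_\varphi f$.
Expanding the $m$th power of $\rho(x)$ gives
\begin{equation*}
 \rho_4(x^m)=16\sum (x,\gamma_{i_1})\cdots(x,\gamma_{i_4})\,
 h_{m-4}(x,w_1x,\dots,w_4x)\otimes a_{i_1}a_{i_2}a_{i_3}a_{i_4},
\end{equation*}
where $w_l$ is the $W$-degree of $a_{i_1}\cdots a_{i_l}$, and $h_{m-4}$ is the
complete symmetric polynomial. Take the word with parameters $(i,j,k)$,
$j,k\ne0$, and put $X=\zeta^{2j}$, $Y=\zeta^{2k}$. Modulo $\bar z$, the arguments
of $h_{m-4}$ are
\begin{equation*}
 (z,\,0,\,Xz,\,0,\,z)\ \text{ for }x=z,\qquad
 (0,\,-\zeta^{-2i}z,\,0,\,-\zeta^{-2i}Y^{-1}z,\,0)\ \text{ for }x=\bar z .
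\end{equation*}
Since $Y^m=1$, the coefficient of $z^{m-4}$ at this word in the expansion of
$\rho_4(f)$ is
\begin{equation*}
 16\,\zeta^{4i}\bigl(XY\,h_{m-4}(1,1,X)-X^{-1}(1+Y+Y^2)\bigr).
\end{equation*}
Summation against $\kappa$ extracts the coefficient of $Y$. Since $X^m=1$,
\begin{equation*}
 X\,h_{m-4}(1,1,X)-X^{-1}=2-m-\frac{m}{X-1}.
\end{equation*}
So the coefficient of $z^{m-4}$ in $g$ is
$-16m^2\bigl((\zeta^2-1)^{-1}-(\zeta^{-2}-1)^{-1}\bigr)\ne0$.

Finally, $\varphi$ is an eigenvector for the rotations in $W$, hence so is $g$.
For $m=5$ this forces $g\in\field z$.
\end{proof}

\subsection{Rotation groups}
\label{rot}
If $W$ is irreducible and not simply laced, the groups $\SO(\Pi)$, for the planes
$\Pi$ of type $I_2(m)$ with $m\ge4$, generate $\SO(\h)$. This is trivial in rank
two. In types $B_n$ and $F_4$, all coordinate planes occur. In types $H_3$ and
$H_4$ it follows because the rotation groups of two distinct real hyperplanes
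generate that of the whole space, in dimensions $3$ and $4$.

\subsection{Proof of Theorem~\ref{quad}(i)}
Put $K=K(\Nic_W^{(2)})$. We know from Theorem~\ref{main} that $q\in K$. Let $\Pi$
be a plane of type $I_2(m)$, $m\ge4$. There is a functional $\phi$ on
$\Nic_{W_\Pi}^{(2)}$ with $L_\phi=\partial/\partial f_\Pi$ on invariants. For even
$m$ it is provided by \ref{descends} and \ref{transitive}. For odd $m$, the form
$g$ of Lemma~\ref{odd} is not in $(z\bar z,f_\Pi)$, so by \ref{dd}(1) we may take a
multiple of some $\xi_{\beta_1}*\dots*\xi_{\beta_{m-4}}*\varphi$.

By \ref{dd}(2), \ref{L} and \ref{restrict}, $K$ is generated by
$K\cap S(\h)^{W_\Pi}$, and this ideal is stable under $\partial/\partial f_\Pi$.
Hence $K$ is generated by elements of $S(\Pi^\perp)[z\bar z]$. Its zero set in
$\h$ therefore contains the isotropic vectors of $\Pi$ and is stable under
$\SO(\Pi)$. By \ref{rot} it is stable under $\SO(\h)$, and so contains the whole
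cone $q=0$. As $q$ is square-free, $K\subseteq(q)$. \qed

\subsection{The rest of the proof of Theorem~\ref{quad}}
Let $W$ be simply laced, and suppose that $\rho_k$ is non-zero on invariants for
some $k\ge1$. It suffices to show that $W$ is then of type $E$ and $k\ge12$.

Choose a minimal subspace $\kk$, spanned by roots, such that $\rho_j^\kk$ is
non-zero on $S(\kk)^{W_\kk}$ for some $1\le j\le k$. Take the least such $j$. By
\ref{restrict}, the values of $\rho^\kk_j$ on invariants have no components with
support smaller than $\kk$. Moreover, $W_\kk$ is irreducible. Otherwise its basic
invariants could be chosen within the irreducible factors, and the derivation
$\rho_j^\kk$ would kill them all.

By Lemma~\ref{first}, there are roots $\alpha_1,\dots,\alpha_j$ which span $\kk$
and satisfy $s_{\alpha_1}\cdots s_{\alpha_j}=1$. This forces $j\ge2\dim\kk$, a case
of Scott's inequality \cite{S}. Indeed, the roots
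$\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ also span $\kk$, and
\begin{equation*}
 2\sum_i(x,\alpha_i)\beta_i=x-s_{\alpha_1}\cdots s_{\alpha_j}x=0 ,
\end{equation*}
so we have an injection $\kk\to\field^j$ and a surjection $\field^j\to\kk$ with
zero composition.

On the other hand, by Lemma~\ref{first}, $j$ is at least $4$ and at most the
highest degree of $W_\kk$. That degree is $n+1$ in type $A_n$ and $2n-2$ in type
$D_n$, and both are less than $\max(4,2n)$. Hence $W_\kk$, and with it $W$, is of
type $E$, and $k\ge j\ge12$. \qed

\section{The bracket algebras of Kirillov and Maeno}

\subsection{The conjecture}
\label{bracket}
The bracket algebra $\BE(W,S)$ of \cite{KM}, with scalars extended to $\field$, is
a quotient of $T$ by relations of two kinds. The first kind are quadratic and lie
in $\Wor^2$. The second kind are $4$-term relations, attached to the planes of
type $I_2(m)$ with $m\ge4$. For $m=4,5$, the only values needed here, they read
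\begin{equation*}
 [\beta][\alpha][\beta][\gamma]+[\alpha][\beta][\gamma][\beta]
 +[\beta][\gamma][\beta][\alpha]+[\gamma][\beta][\alpha][\beta]=0,
\end{equation*}
where $\alpha,\beta,\gamma$ are consecutive roots of the plane, at angles $\pi/m$.
For $m=4$ this relation lies in $\Wor^4$. Both inclusions are proved in the last
section of \cite{B}.

The Dunkl elements commute in $\BE(W,S)$ by \cite[Theorem 4.1]{KM}. According to
\cite[Conjecture 5.1]{KM}, they generate a subalgebra canonically isomorphic to
$S_W$.

\begin{xtheorem}
\label{KM}
Let $W$ be irreducible, not simply laced, and of rank at least $3$. Then some
homogeneous invariant of positive degree does not vanish at the Dunkl elements of
$\BE(W,S)$. In types $B_n$ and $F_4$, the Dunkl elements generate an
infinite-dimensional algebra.
\end{xtheorem}

\subsection{Proof in types $B_n$ and $F_4$}
By \ref{bracket}, $\BE(W,S)$ maps onto $\Nic_W^{(4)}$. By Theorem~\ref{trunc}, its
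Dunkl subalgebra maps onto $S(\h)/(e_1,e_2)$ in type $B_n$, and onto $S(\h)/(q)$
in type $F_4$. By Remark~\ref{scaling}, the normalisation of the long and short
roots makes no difference. \qed

\begin{xremark}
\label{conflict}
Theorem 5.1 of \cite{KM} asserts the conjecture for all classical types. The above
shows that this is incorrect for $B_n$, $n\ge3$. Concretely, in type $B_3$ the
functional
\begin{equation*}
 [\eta_{\mathrm{long}},[\eta_{\mathrm{long}},\eta_{\mathrm{short}}]]
\end{equation*}
is defined on the bracket algebra, and is non-zero on
$\mu(x_1)^2\mu(x_2)^2\mu(x_3)^2$. This agrees with a later computation of Kirillov
and Maeno \cite[footnote 1]{KMk}: even after further relations of degree $4$ are
imposed, the map from the bracket algebra of type $B_3$ to $\Nic_W$ has a non-zero
kernel in degree $6$.
\end{xremark}

\subsection{Types $H_3$ and $H_4$}
\label{F}
Let now $W$ be of type $H_3$ or $H_4$, and let $F$ be a basic invariant of degree
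$6$ or $12$, respectively. Fix a plane $\Pi$ of type $I_2(5)$, with the
coordinates \ref{dihedral}.

The polynomial $\partial F/\partial f_\Pi$ is not divisible by $q$. Otherwise the
restriction of $F$ to the cone $q=0$ would be invariant under $\SO(\Pi)$. All
planes of type $I_2(5)$ are conjugate under $W$, so by \ref{rot} it would be
invariant under $\SO(\h)$, hence zero. But a basic invariant of degree greater
than $2$ is not divisible by $q$.

\begin{xlemma}
\label{avoid}
Let $R'\subset R$ be a simply laced root subsystem disjoint from $\Pi$, with
Coxeter group $W'$. If $z\,\partial F/\partial f_\Pi\notin I_{W'}$, then $F$ does
not vanish at the Dunkl elements of $\BE(W,S)$.
\end{xlemma}
\begin{proof}
Let $\varphi$ be the functional \ref{phi} of the plane $\Pi$. By Lemma~\ref{odd}
and \ref{dd}(1), there is a product $\psi$ of functionals $\xi_\beta$,
$\beta\in R'$, such that
\begin{equation*}
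 (\psi*\varphi)(\mu(F))=\epsilon(L_\psi L_\varphi F)\ne0 .
\end{equation*}
The functional $\psi*\varphi$ is defined on $\Nic_W^{(2)}$. It remains to show
that it kills $t\varrho t'$, where $t,t'$ are words and $\varrho$ is a $4$-term
relation in a plane $\Pi_1$.

Expand the coproduct as in \ref{free}. A term can contribute only if the picked
letters lie in $\Pi$, and the other letters, twisted by elements of $W_\Pi$, lie
in $R'$. Also, $\varphi$ and $\psi$ vanish on any word with two proportional
adjacent letters.

Suppose $\Pi_1=\Pi$. A letter of $\varrho$ which is not picked stays in $\Pi$ after
twisting, and so is not in $R'$. Hence all four letters of $\varrho$ are picked.
But each word of $\varrho$ begins with two roots whose lines meet at the angle
$\pi/5$, while $\varphi$ is supported on words where this angle is $2\pi/5$.

Suppose $\Pi_1\ne\Pi$. The picked letters of $\varrho$ are proportional and are
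adjacent in the second tensor factor, so there is at most one of them. The other
letters of $\varrho$ are adjacent in the first factor. After twisting they all lie
in the plane $w\Pi_1$, where $w$ is the $W$-degree of the subword picked from $t$.
A plane of type $I_2(5)$ contains at most one pair $\pm\beta$ of roots from $R'$.
So there is at most one such letter too. As the words of $\varrho$ have four
letters, no term contributes.
\end{proof}

\subsection{Proof in type $H_3$}
Let $x$ be a real unit normal to $\Pi$. By \ref{F}, the linear form
$\partial F/\partial f_\Pi$ is a non-zero multiple of $x$. Complete the root $u_1$
to an orthogonal triple of roots $u_1,\beta_1,\beta_2$, and take
$R'=\{\pm\beta_1,\pm\beta_2\}$. It is disjoint from $\Pi$, since $\Pi$ contains no
two orthogonal roots. Write $x=a\beta_1+b\beta_2$, so that
$u_2=\pm(b\beta_1-a\beta_2)$. Then
\begin{equation*}
 \partial_{\beta_1}\partial_{\beta_2}(zx)=\pm4\sqrt{-1}\,(b^2-a^2)
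 =\pm4\sqrt{-1}\,(x,s_{\beta_1}x).
\end{equation*}
This is non-zero, because no two five-fold axes of the icosahedron are
perpendicular. So $zx\notin I_{W'}$, and Lemma~\ref{avoid} applies. \qed

\subsection{Proof in type $H_4$}
The root system $H_4$ contains subsystems of types $A_4$ and
$I_2(5)\times I_2(5)$, see \cite{DPR}. Let $R'$ be of type $A_4$. Realise $\h$ as
the sum-zero hyperplane in a space with orthonormal basis $x_j$,
$j\in\mathbb{Z}/5$, so that $W'=\Symm_5$. With $\zeta=e^{2\pi\sqrt{-1}/5}$, put
\begin{equation*}
 z=\sqrt{2/5}\,\sum_j\zeta^jx_j,\qquad w=\sqrt{2/5}\,\sum_j\zeta^{2j}x_j,\qquad
 \Pi=\field z+\field\bar z .
\end{equation*}

We first check that $z$ and $w$ are coordinates of the kind \ref{dihedral} in
$\Pi$ and $\Pi^\perp$. As $|W|=14400$, a subgroup of type $I_2(5)\times I_2(5)$
contains a Sylow $5$-subgroup. Hence the cycle $x_j\mapsto x_{j+1}$ preserves two
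orthogonal planes of type $I_2(5)$. Its eigenvalues are distinct, so these planes
are $\Pi$ and $\Pi^\perp$. The permutation $x_j\mapsto x_{-j}$ exchanges $z$ and
$\bar z$ and preserves the decagon $R\cap\Pi$. So either the real or the imaginary
part of $z$ is a root. The imaginary part is a combination of $x_1-x_4$ and
$x_2-x_3$ with non-zero coefficients. It is not a root, because in type $H_4$ a
plane spanned by two orthogonal roots is of type $I_2(2)$. The same argument
applies to $w$.

Thus $F$ is a polynomial in $z\bar z$, $w\bar w$, $f_\Pi=z^5-\bar z^5$ and
$w^5-\bar w^5$. Modulo $q=z\bar z+w\bar w\in I_{W'}$, we obtain
\begin{equation*}
 z\,\partial F/\partial f_\Pi\equiv
 G=z^2\bar z\bigl(\lambda(z^5-\bar z^5)+\lambda'(w^5-\bar w^5)\bigr),
\end{equation*}
where $(\lambda,\lambda')\ne(0,0)$ by \ref{F}.

Let $S(\h)$ act on itself by $x\mapsto\nabla_x$. The ideal $I_{W'}$ kills the
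Vandermonde product, so it is enough to show that $G$ does not. Write a point of
$\h$ as $az+bw-c\bar w-d\bar z$. Then $G$ acts as $-P$, where
\begin{equation*}
 P=D_a^2D_d\bigl(\lambda(D_a^5+D_d^5)+\lambda'(D_b^5+D_c^5)\bigr).
\end{equation*}
Group the factors of the Vandermonde product as $x_{j+k}-x_{j-k}$ with $k=1,2$.
This shows that it is proportional to $N(t_1)N(t_2)$, where
$t_k=\zeta^k+\zeta^{-k}$ are the roots of $t^2+t-1$, and
\begin{align*}
 N(t)&=\prod_j(a\zeta^j+tb\zeta^{2j}+tc\zeta^{3j}+d\zeta^{4j})\\
 &=a^5+d^5-5t(a^3cd+abd^3)+5t^2(a^2b^2d+ac^2d^2)\\
 &\qquad+5t^3(a^2bc^2+b^2cd^2)-5t^4(ab^3c+bc^3d)+t^5(b^5+c^5).
\end{align*}
The relevant coefficients of $N(t_1)N(t_2)$ are
\begin{equation*}
\begin{array}{cccc|cccc}
 a^7b^2d&a^2b^2d^6&a^2b^7d&a^2b^2c^5d&a^8cd&a^3cd^6&a^3b^5cd&a^3c^6d\\ \hline
 15&-10&-20&-45&5&5&-40&35
\end{array}
\end{equation*}
and they give
\begin{align*}
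 D_b^2\,P\bigl(N(t_1)N(t_2)\bigr)&=7200\,(17\lambda-31\lambda'),\\
 D_aD_c\,P\bigl(N(t_1)N(t_2)\bigr)&=7200\,(31\lambda+17\lambda').
\end{align*}
These numbers cannot both vanish. Hence $G\notin I_{W'}$. Since $R'$ is disjoint
from $\Pi$, Lemma~\ref{avoid} applies, and the proof of Theorem~\ref{KM} is
complete. \qed

\subsection{}
Two problems are left open. For $H_3$, $H_4$ and the odd dihedral groups, we have
determined $\Dun(\Nic_W^{(d)})$ for $d=2$ and for $d\ge d_r$, but not for general
$d$ in between.

The second problem concerns the simply laced exceptional groups, for which
$\BE(W,S)=\Nic_W^{(2)}$. In type $E_6$ the degrees are $2,5,6,8,9,12$. By
Theorems~\ref{main} and \ref{quad}, the Dunkl subalgebra is then either $S_W$ or
the quotient of $S(\h)$ by the first five basic invariants. In view of
Theorem~\ref{main}$(ii)$, the Kirillov-Maeno conjecture for these groups is
equivalent to a positive answer to the following

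\begin{xquestion}
Are the Dunkl elements nilpotent in $\Nic_W^{(2)}$ when $W$ is of type $E_6$,
$E_7$ or $E_8$?
\end{xquestion}

\end{document}
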